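\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\prob}{\mathbf P}
\newcommand{\esp}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathbf I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\kinin}{\bar\kappa_{\textup{in-in}}}
\newcommand{\kinout}{\bar\kappa_{\textup{in-out}}}
\newcommand{\Dinin}{\bar\Delta_{\textup{in-in}}}
\newcommand{\Dinout}{\bar\Delta_{\textup{in-out}}}
\newcommand{\pinn}{\hat\pi^{\textup{NN}}}
\newcommand{\piiso}{\hat\pi^{\textup{iso}}}

\title{Exact outlier thresholds for detecting the feature matching map\\
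under unknown noise levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the matching map between $n$ noisy vectors of
$\mathbb R^d$ and a second set made of their counterparts and of $k$ outliers.
The noise levels are unknown and may be unequal. Existing guarantees then need
an inlier-outlier distance of order $d^{1/2}$. We show that, in high dimension,
an outlier only has to avoid a thin spherical shell around each inlier, and we
find the width of this shell with its sharp constant. Under the usual conditions
on minimal distances, we determine the minimax risk itself. If $k\le n$ and the
inliers are separated at the outlier-free rate, it is asymptotically
$1-e^{-kp}$, where $p$ is an explicit probability involving three Gaussian
vectors. This holds in every dimension and for every bound on the ratio of the
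noise levels. It gives the sharp inlier-outlier threshold, including when $d$ is
proportional to $\log k$. For $d\gg\log k$ we find the threshold with its exact
second-order term, whatever the number of outliers. All upper bounds are
attained in polynomial time without knowledge of the noise levels.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two collections of noisy feature vectors, such as the local descriptors of two
photographs of one scene, often describe the same objects in an unknown order.
One of them may also contain vectors that have no counterpart in the other. This
paper asks exactly where such outliers may lie if the correspondence is to
remain recoverable.

We work in the model of Galstyan, Minasyan and Dalalyan \cite{GMD}. There are
$m=n+k$ spherical Gaussian distributions on $\mathbb R^d$, with unknown means
and variances. The $n$ inlier distributions are observed once in each
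collection, and the $k$ outlier distributions in the second collection only. Let
$\kinin$ and $\kinout$ be the smallest distance-to-noise ratios between two
inliers and between an inlier and an outlier. Without outliers, Collier and
Dalalyan \cite{CD} proved that the optimal rate for $\kinin$ is
$(d\log n)^{1/4}\vee(\log n)^{1/2}$. With outliers, it is shown in \cite{GMD}
that the least sum of logarithms (LSL) estimator succeeds when, up to
lower-order terms, both $\kinin^2$ and $\kinout^2$ exceed $2d$. If the noise
levels differ by a factor of at most $r$, it also succeeds when
$\kinin^2\gtrsim\sqrt{d\log m}$ and $\kinout^2$ exceeds $2(r-1)d$. The lower
bound of order $d$ in \cite{GMD} covers distance based $M$-estimators only, and
Remark~3 of that paper asks whether sharp constants can be found.

Our results are as follows.
\begin{itemize}
\item \emph{Only a thin shell is harmful.} In high dimension, an outlier with
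mean $\theta_j$ and noise level $\sigma_j$ can be confused with the inlier
$(\theta_i,\sigma_i)$ only if $\|\theta_i-\theta_j\|^2$ is within about
$\sigma_i^2\sqrt{72d\log k}$ of $d(\sigma_i^2-\sigma_j^2)$. It may be much
closer than that, or even have the same mean. For $k\le n$ the constant $72$ is
optimal (Theorems~\ref{thm:shell} and~\ref{thm:shell-lb}).
\item \emph{The minimax risk.} Under lower bounds on $\kinin$ and $\kinout$, and
for $k\le n$, we find the minimax probability of error up to a factor $1+o(1)$,
for all $d$ and $r$. The inliers need only be separated at the outlier-free
rate, even when $r=\infty$ (Theorem~\ref{thm:risk}).
\item \emph{Sharp constants.} We obtain the sharp threshold for $\kinout$, over
all estimators, in every dimension when $k\le n^{1+o(1)}$, and for all $n$ when
$d\gg\log k$ (Theorem~\ref{thm:sharp}). In these ranges this answers the
question of \cite{GMD} for the inlier-outlier distance; see Table~\ref{tab:1}.
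\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c}
\toprule
noise levels & sufficient in \cite{GMD} & sharp threshold & sharp threshold\\
 & ($d\gg\log m$) & ($d\gg\log k$) & ($d\ll\log k$)\\
\midrule
all equal & $16\sqrt{d\log(nm)}$ & $\sqrt{6d\log k}$ & $6\log k$\\[3pt]
ratio at most $r$ & $2(r-1)d$ &
 $\rho d+\sqrt{(6+12\rho+2\rho^2)d\log k}$ & $(6+4\rho)\log k$\\[3pt]
arbitrary & $2d$, also for $\kinin^2$ & $d+\sqrt{20d\log k}$ & $10\log k$\\
\bottomrule
\end{tabular}
\caption{Thresholds for $\kinout^2$ when $k\le n$, with
$\rho=(r^2-1)/(r^2+1)$ and smaller terms omitted. The last two columns assume
that $\kinin^2$ is at least a universal multiple of $\sqrt{d\log m}+\log m$.
Formula \eqref{eq:kstar} interpolates between them.}
\label{tab:1}
\end{table}

\paragraph{Agenda}
Section~\ref{sec:model} fixes the model and the notation. The estimators and the
theorems are in Section~\ref{sec:main}. Section~\ref{sec:prior} reviews related
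work, and Sections~\ref{sec:disc} and~\ref{sec:conc} discuss consequences and
open cases. The appendix contains the proofs.

\section{Problem Formulation}\label{sec:model}

Let $n\ge2$, $k\ge1$, $m=n+k$ and $N=n\wedge k$, and write
$[n]=\{1,\dots,n\}$. We observe
\begin{equation}\label{eq:model}
X_i=\theta_{\pi^*(i)}+\sigma_{\pi^*(i)}\xi_i\quad(i\in[n]),\qquad
Y_j=\theta_j+\sigma_j\xi'_j\quad(j\in[m]),
\end{equation}
where the $\xi_i$ and $\xi'_j$ are independent $\cN(0,\Id_d)$ vectors. The means
$\theta_j$, the noise levels $\sigma_j>0$ and the injection $\pi^*:[n]\to[m]$
are unknown. The indices in the image of $\pi^*$ are the inliers and the others
are the outliers. The minimax risk over a set $\Theta$ of parameters is
\[
\cR(\Theta)=\inf_{\hat\pi}\ \sup_{(\theta,\sigma,\pi^*)\in\Theta}
\prob_{\theta,\sigma,\pi^*}(\hat\pi\ne\pi^*),
\]
the infimum being over all estimators.

For $i,j\in[m]$, define the normalized distance and the \emph{signed excess} by
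\[
\kappa_{ij}=\frac{\|\theta_i-\theta_j\|}{(\sigma_i^2+\sigma_j^2)^{1/2}},\qquad
\Delta_{ij}=\frac{\|\theta_i-\theta_j\|^2-d(\sigma_i^2-\sigma_j^2)}{\sigma_i^2}.
\]
As in \cite{GMD}, $\kinin$ is the minimum of $\kappa_{ij}$ over distinct inliers,
and $\kinout$ is its minimum over inliers $i$ and outliers $j$. Over the same two
sets of pairs, we put
\[
\Dinin=\min\,(\Delta_{ij}\vee\Delta_{ji}),\qquad \Dinout=\min|\Delta_{ij}|.
\]
We call $(\kappa_{ij},\sigma_j/\sigma_i)$ the \emph{type} of the pair $(i,j)$. A
pair of type $(\kappa,s)$ has excess
\begin{equation}\label{eq:Delta}
\Delta=(1+s^2)\kappa^2-(1-s^2)d,
\end{equation}
which increases with $s$. Hence, if all ratios $\sigma_i/\sigma_j$ are at most
$r\in[1,\infty]$,
\begin{equation}\label{eq:compare}
\Dinin\ge2\kinin^2,\qquad \Dinout\ge\kinout^2-\rho d,\qquad\text{where}\quad
\rho=\frac{1-r^{-2}}{1+r^{-2}}\le 1\wedge(r-1).
\end{equation}
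After a translation and a rescaling, the three observations attached to an
inlier-outlier pair of type $(\kappa,s)$ follow the \emph{three-point model}:
they are independent, with
\begin{equation}\label{eq:three}
X,Y\sim\cN(0,\Id_d),\qquad Z\sim\cN(\delta,s^2\Id_d),\qquad
\|\delta\|^2=(1+s^2)\kappa^2 .
\end{equation}

Throughout, $\alpha\in(0,1)$ is a tolerance level and $L=\log(4m^2/\alpha)$. The
letters $c$ and $C$ denote positive universal constants that may change from
line to line, and $\asymp$ means equality up to such constants.

\section{Main theoretical results}\label{sec:main}

\subsection{Screening followed by three-point tests}

Two observations with the same distribution are at nearly the same distance from
any third observation. We use this to form a set $\cC_i\subset[m]$ of candidates
for each $X_i$. If $d\ge400L$, we put $j$ in $\cC_i$ when
\begin{equation}\label{eq:screen}
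\bigg|\log\frac{\|X_i-V\|^2}{\|Y_j-V\|^2}\bigg|\le5\sqrt{L/d}
\end{equation}
for each of the $n+m-2$ observations $V$ other than $X_i$ and $Y_j$. If
$d<400L$, we take $\cC_i=[m]$.

We then compare the candidates two at a time. Under the \emph{nearest neighbour}
rule, $j$ beats $l$ if $\|X_i-Y_j\|<\|X_i-Y_l\|$. Under the \emph{isosceles}
rule, $j$ beats $l$ if
\[
\big|\,\|X_i-Y_l\|^2-\|Y_j-Y_l\|^2\big|<\big|\,\|X_i-Y_j\|^2-\|Y_j-Y_l\|^2\big|.
\]
We match $X_i$ to the candidate that beats all the others. If this does not
define an injection, we return an arbitrary one. The two rules give estimators
$\pinn$ and $\piiso$. They take $O(m^2(d+n))$ operations and use no information
on the noise levels.

\subsection{Detection of $\pi^*$ when the outliers avoid a thin shell}

\begin{theorem}[Upper bound outside the shell]\label{thm:shell}
Let $d\ge400L$ and $x=\log(2k/\alpha)$. If
\[
\Dinin\ge70\sqrt{dL}\qquad\text{and}\qquad\Dinout\ge\sqrt{72dx}+161x,
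\]
then $\prob(\piiso\ne\pi^*)\le2\alpha$.
\end{theorem}

By \eqref{eq:compare}, this contains the high-dimensional case of Theorems~2
and~5 of \cite{GMD}, up to the constants in front of $(d\log m)^{1/4}$. It also
covers configurations that no sufficient condition on $(\kinin,\kinout)$ can
reach, since both distances are allowed to vanish. An instance is the
configuration used in Theorem~3 of \cite{GMD} to defeat all distance based
$M$-estimators. There $\sigma_j=2^{1-j}$, the means lie in order on a line with
$\|\theta_{j+1}-\theta_j\|=\sigma_j\sqrt d/4$, and $n+1$ is the only outlier.
Thus $\Dinin\ge3d$ and $\Dinout\ge d/2$, and $\piiso$ succeeds as soon as
$d\ge CL$.

\begin{theorem}[Lower bounds for the shell]\label{thm:shell-lb}
Let $N\to\infty$ and $\log n=o(d)$, and let $\lambda$ be an arbitrary sequence
of positive numbers. There is a universal $c_0>0$ such that
$\cR(\Theta)\to1$ for each of the following sets $\Theta$.
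\begin{enumerate}
\item[(a)] The parameters with $\Dinin\ge\lambda$ and
$\Dinout\ge(1-\eta)\sqrt{72d\log N}$, for a fixed $\eta\in(0,1)$.
\item[(b)] The parameters in which $N$ disjoint inlier-outlier pairs have type
$(\kappa,s)$ and all other pairs satisfy $\kappa_{ij}\ge\lambda$. Here
$(\kappa,s)$ is any sequence of types with $|\Delta|\le c_0\sqrt{d\log N}$.
\item[(c)] The parameters in which $\lfloor n/2\rfloor$ disjoint pairs of inliers
have type $(\kappa,s)$ and all other pairs satisfy $\kappa_{ij}\ge\lambda$. Here
$(\kappa,s)$ is any sequence of types with $s\ge1$ and
$\Delta\le c_0\sqrt{d\log n}$.
\end{enumerate}
\end{theorem}

Part (a) shows that the constant $72$ is sharp when $\log N\sim\log k$. Parts (b)
and (c) show that the shape of the conditions is forced. Suppose that
$\log N\asymp\log m$, and consider any sufficient condition that consists of a
list of permitted types and permits very distant pairs. Up to constants, it must
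exclude every type that Theorem~\ref{thm:shell} excludes.

\subsection{Detection of $\pi^*$ under conditions on the minimal distances}

We now return to the parametrization of \cite{GMD}, in arbitrary dimension. For
$\kappa\ge0$ and $r\in[1,\infty]$, let $\Theta(\kappa,r)$ be the set of
parameters such that
\begin{equation}\label{eq:class}
\kinin^2\ge C_0\big(\sqrt{dL}+L\big),\qquad\kinout\ge\kappa,\qquad
\max_{i,j}\sigma_i/\sigma_j\le r .
\end{equation}
Here $C_0$ is a universal constant, which we have not optimized: $10^7$ always
works, and $35$ works when $d\ge400L$. When $L\asymp\log n$, the first condition
has the order that is necessary even without outliers \cite[Theorem~2]{CD}. Put
$s=1/r$, define $\Delta$ by \eqref{eq:Delta} and, in the model
\eqref{eq:three}, let
\[
p=p(\kappa,s)=\prob\big(\|X-Z\|\le\|X-Y\|\big).
\]
The exponent of this probability is
\begin{equation}\label{eq:I}
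\cI=\max_{0\le t\le1/4}\Big\{\frac d2\log q(t)
+(1+s^2)\kappa^2\,\frac{t(1-4t)}{q(t)}\Big\},\qquad
q(t)=1-3t+(1+2s^2)\,t(1-4t).
\end{equation}

\begin{theorem}[Minimax risk in every dimension]\label{thm:risk}
For all $n,k,d,\kappa,r$ and $\alpha$,
\[
(1-Cp^c)\big(1-e^{-Np}\big)\le\cR\big(\Theta(\kappa,r)\big)
\le\sup_{\Theta(\kappa,r)}\prob(\pinn\ne\pi^*)
\le(1+Cp^c)\big(1-e^{-kp}\big)+\alpha .
\]
If $\Delta>0$, then $ce^{-\cI-C\sqrt{\cI}}\le p\le e^{-\cI}$.
\end{theorem}

For $k\le n$, the minimax risk is therefore $(1+o(1))(1-e^{-kp})$ whenever
$p\to0$ and $\alpha=o(1\wedge kp)$. One estimator attains it for all $\kappa$
and $r$.

To state the thresholds, fix $r$, take $\alpha=1/m$, and let $k\to\infty$, with
$n$ and $d$ depending on $k$. We call $\Delta^*$ a \emph{sharp threshold} if the
following holds for every fixed $\eta\in(0,1)$. When
$\Delta\ge(1+\eta)\Delta^*$, the maximal risk of $\pinn$ over
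$\Theta(\kappa,r)$ tends to $0$. When $\Delta\le(1-\eta)\Delta^*$, the minimax
risk tends to $1$. The critical distance is then given by
$\kappa_*^2=\rho d+\Delta^*/(1+s^2)$, so the relative error $\eta$ does not
affect the term $\rho d$.

\begin{theorem}[Sharp thresholds]\label{thm:sharp}
Let $r\in[1,\infty]$, $s=1/r$ and $v=s^2(2-s^2)$.
\begin{enumerate}
\item[(a)] If $\log N\sim\log k$, then for any sequence of dimensions the
solution $\Delta^*$ of $\cI=\log k$ is a sharp threshold. Explicitly,
\begin{equation}\label{eq:kstar}
\kappa_*^2=\min_{0<t<1/4}
\frac{q(t)\big(\log k-\frac d2\log q(t)\big)}{(1+s^2)\,t(1-4t)} .
\end{equation}
\item[(b)] If $\log k=o(d)$, then for any sequence $n\ge2$ a sharp threshold is
\[
\Delta^*=\sqrt{12\,d\,a}+\sqrt{(8+4v)\,d\,(\log k-a)},\qquad
a=\log n\wedge\frac{3\log k}{5+v}.
\]
\end{enumerate}
\end{theorem}

For $n\ge k^{3/(5+v)}$, part (b) reads $\Delta^*=\sqrt{(20+4v)d\log k}$, which
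is the third column of Table~\ref{tab:1}. For the last column, note that
$1/4\le q\le1$ on $[0,1/4]$ and $q(t)-(10+2s^2)t(1-4t)=(1-6t)^2$. Therefore
\begin{equation}\label{eq:Ilow}
\frac{\kappa^2}{6+4\rho}-d\le\cI\le\frac{\kappa^2}{6+4\rho}.
\end{equation}

The lower bounds in Theorems~\ref{thm:risk} and~\ref{thm:sharp} remain true if
the bound on $\kinin$ in \eqref{eq:class} is replaced by any larger number.
Hence $\kappa_*$ is the smallest inlier-outlier threshold of any rectangular
detection region, which is the quantity that \cite[Section~2]{GMD} proposes to
minimize.

\begin{remark}\label{rem:inter}
Some condition on the constant $C_0$ is needed, because the two distances
interact at the level of constants. Let $k=n\to\infty$ and $\log n=o(d)$, and
replace the first condition of \eqref{eq:class} by
$\kinin^2\ge2.3\sqrt{d\log n}$. We show at the end of the appendix that the
minimax risk then tends to $1$ whenever
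$\Delta\le(1-\eta)(\sqrt{12}+\sqrt{8+4v})\sqrt{d\log n}$. For small $\eta$, this
bound exceeds $\Delta^*$ by a constant factor.
\end{remark}

\section{Other related work}\label{sec:prior}

The minimax analysis of \cite{CD,GMD} has been extended to an unknown number of
outliers in both sets, with one noise level per set \cite{MGHD}, to several sets
of features \cite{EGV}, and to an unknown scalar affine transformation
\cite{GKM}. These papers give rates up to constants. Sharp thresholds are known
in models where the features are themselves random and Gaussian
\cite{DCK19,DCK23,KNW}. In particular, \cite{DCK23} treats sets of unequal sizes
and finds a change of regime as the number of unmatched points grows, similar to
the one in Theorem~\ref{thm:sharp}(b).

Hall, Marron and Neeman \cite{HMN} observed that nearest neighbour classification
fails in high dimension when the squared distance between the means is below $d$
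times the difference of the variances. The remedy of comparing two points through
their distances to third points comes from clustering; see Sarkar and Ghosh
\cite{SG} and Lin et al.\ \cite{LLLM}. Test \eqref{eq:screen} is a scale-free
version of that idea. Distance profiles are used for matching in \cite{HK}, and
distances are corrected for unequal noise in \cite{LKL}. Selection by pairwise
tests is a classical device \cite{Birge}, as is the change of measure through an
intermediate distribution that we use in the lower bounds.

\section{Discussion and outlook}\label{sec:disc}

\paragraph{Intuition for the shell}
In the model \eqref{eq:three}, the squared sides of the triangle $XYZ$ have means
$2d$, $2d+\Delta$ and $2d+\Delta$. The outlier is the apex of a nearly isosceles
triangle. The apex can be recognized whether it is near or far, unless the
triangle is nearly equilateral. A lower bound on $\kinout$ can exclude the
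equilateral case only by excluding all smaller distances too, and this produces
the term $\rho d$.

\paragraph{Hamming loss}
The risk under the Hamming loss is left open in \cite{GMD}. The proof of
Theorem~\ref{thm:risk} shows that the minimax expected number of mismatched
vectors over $\Theta(\kappa,r)$ lies between $(1-Cp^c)Np$ and
$(1+Cp^c)kp+n\alpha$. For $k\le n$ and small $\alpha$, this is sharp as $p\to0$,
including in the range $kp\to\infty$ where exact recovery is impossible.

\paragraph{Open cases}
We do not determine the best value of $C_0$, nor the trade-off between the two
distances indicated by Remark~\ref{rem:inter}. We also do not obtain the sharp
constant when $k\ge n^{1+c}$ and $d=O(\log k)$ hold together. The results on the
shell concern the high-dimensional regime only.

\section{Conclusion}\label{sec:conc}

Once the inliers are separated at the outlier-free rate, each outlier can be made
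to compete with essentially one inlier. For $k\le n$, matching is then as hard as
solving $k$ three-point problems. This reduction identifies the harmful positions
of an outlier and gives the minimax risk in every dimension. In high dimension,
it also leads to the sharp threshold for any number of outliers.

\appendix
\section{Postponed proofs}

In the upper bounds we assume without loss of generality that $\pi^*(i)=i$. In
the three-point model \eqref{eq:three}, we write
\begin{gather*}
A=\|Y\|^2-2X^\top Y,\qquad B=\|Z\|^2-2X^\top Z,\qquad
T=B-A=\|X-Z\|^2-\|X-Y\|^2,\\
U=X-Y,\qquad W=Z-\tfrac12(X+Y),\qquad W'=Y-\tfrac12(X+Z),\qquad
\tau^2=s^2+\tfrac12 .
\end{gather*}
The vectors $U\sim\cN(0,2\Id_d)$ and $W\sim\cN(\delta,\tau^2\Id_d)$ are
independent. We have $\esp\|Z\|^2=d+\Delta$, $\esp\|W\|^2=\frac32d+\Delta$,
$\esp T=\Delta$ and
\begin{equation}\label{eq:T}
T=\|W\|^2-W^\top U-\tfrac34\|U\|^2=\tfrac43\big(\|W\|^2-\|W'\|^2\big).
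\end{equation}
We use the following extension of the inequality of Laurent and Massart
\cite{LM}.

\begin{lemma}[Bechar \cite{Bechar}]\label{lem:conc}
Let $F=\xi^\top G\xi+b^\top\xi+b_0$ be nonconstant, where $\xi$ is standard
Gaussian and $G$ is symmetric with all eigenvalues at most $\lambda$, for some
$\lambda\ge0$. Then, for $x>0$,
\[
\prob\big(F-\esp F\ge\sqrt{2x\Var F}+2\lambda x\big)\le e^{-x}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:shell}}

\begin{lemma}\label{lem:screen}
Let $d\ge400L$ and $\Dinin\ge70\sqrt{dL}$. There are disjoint nonrandom sets of
outliers $O_1,\dots,O_n$ such that, with probability at least $1-\alpha$,
$i\in\cC_i\subset\{i\}\cup O_i$ for all $i\in[n]$.
\end{lemma}

\begin{proof}
Put $h=\sqrt{L/d}\le1/20$ and
$M_{jl}=\|\theta_j-\theta_l\|^2+d(\sigma_j^2+\sigma_l^2)$. Let $D$ be the squared
distance between two distinct observations with indices $j$ and $l$, possibly
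equal. It has mean $M_{jl}$ and variance at most $2M_{jl}^2/d$, and the
eigenvalues of its quadratic part lie in $[0,M_{jl}/d]$. There are fewer than
$2m^2$ pairs of observations. By Lemma~\ref{lem:conc}, with probability at least
$1-\alpha$ they all satisfy $1-2h\le D/M_{jl}\le1+2h+2h^2$, and hence
$|\log(D/M_{jl})|\le5h/2$. We work on this event. It gives $i\in\cC_i$ at once.

Consider the pseudometric
$\mathsf D(j,j')=\max_{l\in[n]}|\log(M_{jl}/M_{j'l})|$ on $[m]$. Let
$j\in\cC_i\setminus\{i\}$. For every $l\in[n]$, at least one of $X_l$ and $Y_l$
differs from both $X_i$ and $Y_j$, so it appears as $V$ in \eqref{eq:screen}.
Hence $\mathsf D(i,j)\le10h$. On the other hand,
$M_{ii'}/M_{ii}=1+\Delta_{ii'}/(2d)$. For distinct inliers $i$ and $i'$, the
choices $l=i$ and $l=i'$ therefore give $\mathsf D(i,i')\ge\log(1+35h)>20h$. So
$\cC_i$ contains no other inlier, and the sets
$O_i=\{j>n:\mathsf D(i,j)\le10h\}$ are disjoint by the triangle inequality.
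\end{proof}

There are at most $k$ pairs $(i,j)$ with $j\in O_i$. It thus suffices to show
that, in the model \eqref{eq:three}, $Y$ beats $Z$ under the isosceles rule with
probability at least $1-2e^{-x}$. Squaring both sides of the rule shows that this
happens exactly when $TT'>0$, where
\[
T'=2\|Y-Z\|^2-\|X-Y\|^2-\|X-Z\|^2,\qquad\esp T'=\Delta .
\]
Put $\gamma=1+|\Delta|/d$. Then $s^2\le\gamma$, $\esp\|Z\|^2\le\gamma d$ and
$\Var\|Z\|^2\le2\gamma^2d$. The three squared norms and the three inner products
of $X,Y,Z$ are uncorrelated. Expanding $T$ and $T'$ gives
\[
\Var T\le(2+2+4+4)\gamma^2d,\qquad
\Var T'\le(8+2+2+4+4+16)\gamma^2d=36\gamma^2d .
\]
As quadratic forms in $(X,Y,Z)$, $T$ has eigenvalues $0,\pm\sqrt3$ and $T'$ has
eigenvalues $0,\pm3$. In terms of the standardized noise, both quadratic parts
have operator norm at most $3\gamma$. Let $\psi=\sqrt{72dx}+6x$. By
Lemma~\ref{lem:conc}, if $|\Delta|\ge\gamma\psi$, then each of $T$ and $T'$ has
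the sign of $\Delta$ with probability at least $1-e^{-x}$. Since
$x\le L\le d/400$, we have $\psi\le8.79\sqrt{dx}\le d/2$. Hence
\[
\frac{\psi}{1-\psi/d}\le\psi+\frac{2\psi^2}{d}\le\sqrt{72dx}+161x\le|\Delta|,
\]
which is the required inequality. \qed

\subsection{Proof of Theorem~\ref{thm:shell-lb}}

A \emph{block} consists of two features, either an inlier and an outlier or two
inliers. It comes with two priors that have bounded support and prescribe
different matchings. Let $f$ and $f'$ be the two resulting densities of the
differences between the observations of the block, and put
$\cB=\frac12\int f\wedge f'$.

\begin{lemma}\label{lem:block}
Take $M$ blocks, each in the support of either prior, and complete them by single
features of noise level $1$. Suppose that $\Theta$ contains all parameters
obtained by translating these pieces sufficiently far apart. Then
$\cR(\Theta)\ge1-e^{-M\cB}$.
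\end{lemma}

\begin{proof}
Independently in each block, choose the prior by a fair coin and translate the
block by a uniform vector in a ball of radius $S$. Take the balls far apart. As
$S\to\infty$, the joint law of the coin, the differences and the average of the
observations approaches, in total variation, the law under which the average is
uniform on the ball and independent of the rest. So the Bayes error for one coin
tends to $\cB$. By independence, the largest probability of finding all the coins
tends to $(1-\cB)^M$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $h\to0$ and $dh^2\to\infty$. Let $\Sigma_0,\Sigma_1$ be covariance matrices
of fixed size, both equal to $\Id+O(h)$, and let
$\nu_l=\cN(0,\Sigma_l)^{\otimes d}$. Then, under $\nu_1$,
\[
\log\frac{\mathrm d\nu_1}{\mathrm d\nu_0}
=\frac d4\|\Sigma_1-\Sigma_0\|_F^2+o_\prob(dh^2).
\]
\end{lemma}

\begin{proof}
Let $1+\epsilon_l$ be the eigenvalues of $\Sigma_0^{-1}\Sigma_1$, so that
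$\sum_l\epsilon_l^2=\|\Sigma_1-\Sigma_0\|_F^2+O(h^3)$. The left-hand side has
mean $\frac d2\sum_l(\epsilon_l-\log(1+\epsilon_l))$ and variance
$\frac d2\sum_l\epsilon_l^2=O(dh^2)$. Apply Chebyshev's inequality.
\end{proof}

\paragraph{Part (a)}
Let $h=(1-\eta/2)\sqrt{72(\log N)/d}$, and let $X,Y,Z$ have mean zero. Under the
first prior, $Y$ is the match of $X$ and the variances are $(1,1,1+h)$. Under the
second, $Z$ is the match and the variances are $(1+2h/3,\,1-h/3,\,1+2h/3)$. The
excesses are $dh$ and $-dh/(1+2h/3)$, so both are eventually admissible. The
differences between the observations amount to projecting each coordinate of
$(X,Y,Z)$ on the plane orthogonal to $(1,1,1)$. On this plane, the difference of
the two covariance matrices has eigenvalues $\pm h/3$. Let $\nu$ be the Gaussian
product density with the average covariance. By Lemma~\ref{lem:gauss}, with
$\nu$-probability tending to $1$,
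\[
f\wedge f'\ge\nu\,\exp\{-(1+o(1))\,dh^2/72\}.
\]
Thus $\cB\ge N^{-(1-\eta/2)^2-o(1)}$. So $N\cB\to\infty$, and
Lemma~\ref{lem:block} applies.

\paragraph{Part (b)}
We use the \emph{spherical priors}. The first is the model \eqref{eq:three} with
$\delta$ uniform on its sphere, and the second exchanges $Y$ and $Z$. Let $f_0$ be
the density of the differences when $X,Y,Z$ are independent and standard, and let
$\prob_0$ be the corresponding probability. Since $f_0$ is invariant under the
exchange,
\begin{equation}\label{eq:H}
f=f_0\,H(\|W\|),\qquad f'=f_0\,H(\|W'\|),\qquad
H(w)\propto e^{-\beta w^2/2}\,\Psi\big(\|\delta\|w/\tau^2\big).
\end{equation}
Here $\beta=\tau^{-2}-\frac23$, and $\Psi$ is the Laplace transform of one
coordinate of a uniform unit vector.

Let $g$ and $g_0$ be the densities of $\|W\|^2$ under $f$ and $f_0$, so that
$H(w)=g(w^2)/g_0(w^2)$. As $\Delta=o(d)$, we eventually have $s^2\le2$, and $g$
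has variance at most $Cd$. Moreover $g\le C/\sqrt d$, because $\|W\|^2$ is the sum
of $\tau^2\chi^2_{d-1}$ and an independent variable. Consider
\[
S=\big\{z:\ g(z)\ge g_0(z)/2,\ \ |z-\tfrac32d-\Delta|\le C\sqrt d\,\big\}.
\]
Under $g$, the first condition fails with probability at most $1/2$, and the
second with probability at most $1/4$ if $C$ is large. Hence $S$ has Lebesgue
measure at least $c\sqrt d$. By Stirling's formula,
$g_0(\frac32d+z)\ge cd^{-1/2}e^{-Cz^2/d}$ for $|z|\le d$. It follows that
$\prob_0(\|W\|^2\in S)\ge ce^{-C\Delta^2/d}$.

Under $\prob_0$, the vectors $W$ and $-W'$ have correlation $1/2$, so they are
i.i.d.\ conditionally on a common Gaussian component. By Jensen's inequality,
\[
\cB\ge\tfrac14\prob_0\big(\|W\|^2\in S,\ \|W'\|^2\in S\big)
\ge\tfrac14\prob_0\big(\|W\|^2\in S\big)^2\ge ce^{-C\Delta^2/d}.
\]
For small $c_0$ this is at least $cN^{-1/2}$, and Lemma~\ref{lem:block} applies.

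\paragraph{Part (c)}
Under the first prior, $X_1,Y_1\sim\cN(0,\Id_d)$ and
$X_2,Y_2\sim\cN(\delta,s^2\Id_d)$, with $\delta$ uniform on its sphere. The second
prior exchanges $Y_1$ and $Y_2$. With respect to the standard Gaussian law
$\prob_0$ of the four vectors, the two densities have the form $G(X_2,Y_2)$ and
$G(X_2,Y_1)$. These are i.i.d.\ given $X_2$. Passing to differences can only
increase the Bayes error, so the Jensen and Paley--Zygmund inequalities give
\[
\cB\ge\tfrac14\prob_0(G\ge1/2)^2\ge\tfrac14(4\esp_0G^2)^{-2}.
\]
Put $\epsilon=s^2-1\ge0$, so that $\Delta=\|\delta\|^2+\epsilon d$ and
$\epsilon\to0$. Let $\delta'$ be an independent copy of $\delta$. A Gaussian
integration and the bound
$\esp e^{t\delta^\top\delta'}\le e^{t^2\|\delta\|^4/(2d)}$ yield
\[
\esp_0G^2=(1-\epsilon^2)^{-d}\,
\esp\exp\Big\{\frac{2(\delta^\top\delta'+\epsilon\|\delta\|^2)}{1-\epsilon^2}\Big\}
\le e^{C\Delta^2/d}.
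\]
For small $c_0$ we get $\cB\ge cn^{-1/2}$. Apply Lemma~\ref{lem:block} with
$M=\lfloor n/2\rfloor$. \qed

\subsection{Proof of Theorem~\ref{thm:risk}}

We begin with three lemmas on the model \eqref{eq:three}.

\begin{lemma}\label{lem:mono}
The probability $\prob(T\le0\mid W)$ is a nonincreasing function of $\|W\|$. The
function $p(\kappa,s)$ is nonincreasing in each of $\kappa\ge0$ and $s\ge0$.
\end{lemma}

\begin{proof}
Fix $U$ and the direction of $W$. By \eqref{eq:T}, $T$ is a convex quadratic in
$\|W\|$ that is nonpositive at zero. Since $U$ is isotropic and independent of
$W$, this proves the first claim. Monotonicity in $\kappa$ follows, because
$\|W\|$ is stochastically increasing in $\|\delta\|$.

For monotonicity in $s$, let $\rho=(1-s^2)/(1+s^2)\in(-1,1]$, and put
\[
V_1=\frac{Z-Y}{\sqrt{1+s^2}},\qquad V_2=\frac{Z+Y-2X}{\sqrt{1+s^2}} .
\]
Then $T=(1+s^2)V_1^\top V_2$. Both vectors have mean $\kappa e$ for a unit vector
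$e$. Their coordinates have variances $1$ and $3+2\rho$ and covariance $-\rho$.
Let $R=\|V_1\|$, $b=\kappa e^\top V_1/R$ and $\varsigma^2=3+2\rho-\rho^2$.
Conditioning on $V_1$, whose law does not depend on $\rho$, we get
\[
p=\esp\,\Phi(z),\quad z=\frac{\rho R-(1+\rho)b}{\varsigma},\qquad
\frac{\partial p}{\partial\rho}
=\varsigma^{-3}\,\esp\big[\Phi'(z)\{(3+\rho)R-2(1+\rho)b\}\big],
\]
where $\Phi$ is the standard normal distribution function. Condition on the
direction of $V_1$. If $b\le0$, the integrand is nonnegative. Suppose $b>0$. The
density of $R$ multiplied by $\Phi'(z)$ is proportional to
$R^{d-1}\mathbf 1_{R>0}$ times a Gaussian density centred at
$R_0=3(1+\rho)b/(3+2\rho)$. The first factor is nondecreasing, so the mean of $R$
under this weight is at least $R_0$. Finally, $(3+\rho)R_0\ge2(1+\rho)b$. Hence
$\partial p/\partial\rho\ge0$.
\end{proof}

Let $0\le u\le t\le1/4$. Integrating successively over $Y$, $X$ and $Z$ gives
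$\esp e^{uA-tB}=e^{-J(u,t)}$, where
\begin{equation}\label{eq:J}
\begin{gathered}
J(u,t)=\frac d2\log(1-2u-4u^2)+\frac d2\log(1+2s^2y)
+\frac{(1+s^2)\kappa^2y}{1+2s^2y},\\
y=t-2t^2-\frac{8t^2u^2}{1-2u-4u^2}.
\end{gathered}
\end{equation}
Since $0\le y\le1/4$, the function $J(u,t)$ is nondecreasing in $\kappa$ and in
$s$. The function $\phi(t)=J(t,t)=-\log\esp e^{-tT}$ is the one maximized in
\eqref{eq:I}. Let $t_*$ be its maximizer.

\begin{lemma}\label{lem:ld}
Let $s\le1$ and $\Delta>0$. Then $t_*\asymp\Delta/(d+\Delta)$,
$ct_*\Delta\le\cI\le t_*\Delta$, and $ce^{-\cI-C\sqrt\cI}\le p\le e^{-\cI}$.
\end{lemma}

\begin{proof}
On $[0,1/4]$ we have $1/4\le q\le1$ and $q''\le-8$, so $-(\log q)''\asymp1$. Next,
\[
\frac{t(1-4t)}{q(t)}=\frac{\zeta}{1+(1+2s^2)\zeta},\qquad
\zeta=t-\frac{t^2}{1-3t}\in[0,\tfrac14],\qquad\zeta''\le-2 .
\]
The fraction is concave in $\zeta$ with slope at least $(4/7)^2$, so its second
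derivative in $t$ lies in $[-C,-1/2]$. Hence
$-\phi''\asymp d+\|\delta\|^2\asymp d+\Delta$. We also have $\phi(0)=0$,
$\phi'(0)=\Delta$ and $\phi(1/4)<0$. So $t_*$ is an interior point, and the
claims on $t_*$ and $\cI$ follow. Markov's inequality gives $p\le e^{-\cI}$.

For the lower bound, let $\prob_*$ be the Gaussian law with density
$e^{\cI-t_*T}$ with respect to $\prob$. Under $\prob_*$, the variable $T$ is a
centred Gaussian polynomial of degree two, with variance $V=-\phi''(t_*)$. By
hypercontractivity its fourth moment is at most $81V^2$, which implies
$\prob_*(T\le0)\ge c$. By Chebyshev's inequality,
$\prob_*(-C\sqrt V\le T\le0)\ge c/2$ for large $C$. Therefore
\[
p=e^{-\cI}\,\esp_*\big[e^{t_*T}\mathbf 1_{T\le0}\big]\ge ce^{-\cI-Ct_*\sqrt V},
\]
and $t_*^2V\asymp\cI$.
\end{proof}

The next lemma says that the nearest neighbour rule is almost the Bayes rule for
three points.

\begin{lemma}\label{lem:bayes}
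Let $s\le1$ and $\Delta>0$. For the spherical priors, $\cB\ge(1-Ce^{-c\cI})\,p$.
\end{lemma}

\begin{proof}
We first show that the function $H$ of \eqref{eq:H} is nondecreasing as long as
$w^2\le\frac32d+\frac94\Delta$. Let $\psi=\Psi'/\Psi$, and let $\chi(z)$ be the
positive root of $\chi^2+d\chi/z=1$. Then $\psi\ge\chi$. This is a bound of Amos
\cite{Amos}, and it can be checked as follows. We have
$\psi'=1-\psi^2-(d-1)\psi/z$. Since $\chi(z)/z$ decreases,
$\chi'\le\chi/z=1-\chi^2-(d-1)\chi/z$. So the function
$z^{d-1}e^{\int_0^z(\psi+\chi)}(\psi-\chi)$ is nondecreasing, and it vanishes at
zero.

Consequently $H'(w)\ge0$ whenever
$\beta\tau^2w/\|\delta\|\le\chi(\|\delta\|w/\tau^2)$, that is, whenever
$\tau^4(\beta^2w^2+\beta d)\le\|\delta\|^2$. Since $\beta\tau^2=\frac23(1-s^2)$,
this condition reads
\[
\tfrac49(1-s^2)^2\big(w^2-\tfrac32d\big)\le\Delta ,
\]
which proves the claim on $H$.

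Exchanging $Y$ and $Z$ changes the sign of $T$, so $\cB=\int_{T<0}f\wedge f'$.
Suppose that $-\Delta\le T<0$ and $\|W\|^2\le\frac32(d+\Delta)$. By \eqref{eq:T},
$\|W\|^2<\|W'\|^2\le\frac32d+\frac94\Delta$, and so $f\le f'$. Hence
\[
\cB\ge p-\prob(T<-\Delta)-\prob\big(T\le0,\ \|W\|^2>\esp\|W\|^2+\Delta/2\big).
\]
By Markov's inequality and Lemma~\ref{lem:ld},
$\prob(T<-\Delta)\le e^{-\cI-t_*\Delta}\le e^{-2\cI}\le Ce^{-\cI/2}p$. By
Lemma~\ref{lem:mono}, the two events in the last term are negatively correlated.
Since $\Var\|W\|^2\le C(d+\Delta)$, Lemma~\ref{lem:conc} bounds that term by
$pe^{-c\Delta^2/(d+\Delta)}\le pe^{-c\cI}$.
\end{proof}

We now extend the reduction of Lemma~\ref{lem:screen} to all dimensions.

\begin{lemma}\label{lem:reduce}
For every parameter in $\Theta(\kappa,r)$, there are disjoint nonrandom sets of
outliers $O_1,\dots,O_n$ such that
\[
\prob(\pinn\ne\pi^*)\le\alpha+ke^{-\kappa^2/4}
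+\prob\Big(\bigcup_{i\le n}F_i\Big),\qquad
F_i=\bigcup_{j\in O_i}\big\{\|X_i-Y_j\|\le\|X_i-Y_i\|\big\}.
\]
\end{lemma}

\begin{proof}
For $d\ge400L$, use Lemma~\ref{lem:screen} and \eqref{eq:compare}. Let $d<400L$.
With probability at least $1-\alpha$, all the vectors $\xi_i,\xi'_j$ have norm at
most $\sqrt d+\sqrt{2L}\le22\sqrt L$. On this event, the inequality
$\|X_i-Y_j\|\le\|X_i-Y_i\|$ implies that $Y_j$ lies in the ball $D_i$ with centre
$\theta_i$ and radius $b_i=66\sigma_i\sqrt L$. The concentric balls $D_i^+$ of
radii $30b_i$ are disjoint, because $\kinin>1980\sqrt{2L}$. Each inlier $Y_j$ lies
in $D_j$, so it lies in no other $D_i$.

Put $O_i=\{j>n:\theta_j\in D_i^+\}$. It remains to prove, for each outlier $j$,
that
\begin{equation}\label{eq:stray}
\sum_{i:\,j\notin O_i}\prob(Y_j\in D_i)\le e^{-\kappa^2/4}.
\end{equation}
Normalize so that $\theta_j=0$ and $\sigma_j=1$. For every $i$ in the sum,
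$R_i=\|\theta_i\|\ge\kappa\vee30b_i$. Let $D_i'$ be the ball with centre
$(1-3b_i/R_i)\theta_i$ and radius $2b_i$. These balls are disjoint, since
$D_i'\subset D_i^+$. The points of $D_i'$ have norms between $5\kappa/6$ and
$R_i-b_i$. So the Gaussian density at any point of $D_i'$ is at least its value at
any point of $D_i$. The sum in \eqref{eq:stray} is therefore at most
\[
2^{-d}\,\prob\big(\|Y_j\|\ge5\kappa/6\big)
\le2^{-d}e^{-\frac38\cdot\frac{25}{36}\kappa^2}\,\esp e^{\frac38\|Y_j\|^2}
\le e^{-\kappa^2/4}.\qedhere
\]
\end{proof}

We can now prove the theorem. Its last claim is part of Lemma~\ref{lem:ld}. For
the risk bounds we may assume that $p$ is below a small universal constant, since
otherwise they are trivial for large $C$. Lemmas~\ref{lem:mono} and~\ref{lem:ld}
then show that $\Delta>0$ and $\cI\le\log(1/p)\le\frac98\cI$.

\paragraph{Lower bound}
For $r<\infty$, apply Lemma~\ref{lem:block} to $N$ blocks with the spherical
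priors. The claim follows from Lemma~\ref{lem:bayes} and the concavity of
$z\mapsto1-e^{-z}$. For $r=\infty$, let $s\downarrow0$ and use the continuity of
$p$.

\paragraph{Upper bound}
We may assume that $kp\le\log(1/p)$, since otherwise $1-e^{-kp}\ge1-p$ and the
bound is trivial. By \eqref{eq:Ilow}, $e^{-\kappa^2/4}\le e^{-3\cI/2}\le p^{4/3}$.
As $kp\le(1+kp)(1-e^{-kp})$, we get
\begin{equation}\label{eq:small}
ke^{-\kappa^2/4}\le Cp^c(1-e^{-kp}).
\end{equation}
The events $F_i$ of Lemma~\ref{lem:reduce} are independent. Every inlier-outlier
pair has a type $(\kappa',s')$ with $\kappa'\ge\kappa$ and $s'\ge s$, so
$\sum_i\prob(F_i)\le kp$ by Lemma~\ref{lem:mono}.

Next we show that each $\prob(F_i)$ is small. The variable $A$ is common to all
$j\in O_i$. On the event $\{B\le A\le d+z\}$ we have $uA-tB\ge-(t-u)(d+z)$. By the
monotonicity of $J$, for $0\le u\le t\le1/4$,
\begin{equation}\label{eq:Fi}
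\prob(F_i)\le\prob(A>d+z)+|O_i|\,e^{(t-u)(d+z)-J(u,t)} .
\end{equation}
Since $\esp A=d$ and $\Var A=6d$, Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:A}
\prob\big(A>d+\sqrt{12dx}+4x\big)\le e^{-x}.
\end{equation}
When $u$ goes from $t$ to $0$, the quantity $y$ in \eqref{eq:J} increases by at
least $8t^4$. Hence
\[
J(0,t)\ge\phi(t)+dt+2dt^2+3\|\delta\|^2t^4 .
\]
By Lemma~\ref{lem:ld}, $dt_*^2\asymp\cI$ if $\Delta\le d$, and
$\|\delta\|^2t_*^4\asymp\cI$ if $\Delta\ge d$. So $J(0,t_*)\ge dt_*+(1+c)\cI$. In
\eqref{eq:Fi}, take $u=0$, $t=t_*$, and $z$ a small universal multiple of
$\Delta$. Using $k\le p^{-1}\log(1/p)$ and the lower bound on $p$ in
Lemma~\ref{lem:ld}, we obtain
\[
\prob(F_i)\le e^{-c\cI}+ke^{-(1+c)\cI}\le Cp^c .
\]
It follows that
\[
\prob\Big(\bigcup_iF_i\Big)=1-\prod_i\big(1-\prob(F_i)\big)
\le1-e^{-(1+Cp^c)kp}\le(1+Cp^c)(1-e^{-kp}).
\]
Together with Lemma~\ref{lem:reduce} and \eqref{eq:small}, this proves the
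theorem. \qed

\medskip
The bounds on the Hamming loss in Section~\ref{sec:disc} come from the same
arguments. Each of the $N$ blocks contributes at least $\cB$ to the expected
number of mismatches, in the limit $S\to\infty$. On the event of probability
$1-\alpha$ used in Lemma~\ref{lem:reduce}, the selected candidates are distinct.
Each mismatch is then due either to a comparison with some $j\in O_i$ or to an
event counted in \eqref{eq:stray}. The expected number of these is at most
$k(p+e^{-\kappa^2/4})$.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Put $\ell=\log k$. The sets $\Theta(\kappa,r)$ are nested, so it is enough to
treat $\Delta=(1\pm\eta)\Delta^*$ for small $\eta$.

\paragraph{Part (a)}
By \eqref{eq:I}, $\cI$ is a convex function of $\Delta\ge0$, and it vanishes at
zero. If $\Delta=(1+\eta)\Delta^*$, then $\cI\ge(1+\eta)\ell$ and $kp\to0$. If
$\Delta=(1-\eta)\Delta^*$, then $\cI\le(1-\eta)\ell$, and $\cI\to\infty$ because
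$\cI\asymp\Delta^2/(d+\Delta)$. So $p\to0$ and $Np\to\infty$. In both cases
Theorem~\ref{thm:risk} concludes. Solving $\cI=\ell$ for $\kappa^2$ gives
\eqref{eq:kstar}.

\paragraph{Part (b), upper bound}
Let $h=\sqrt{\ell/d}\to0$, and put
\[
u=\sqrt{\frac a{3d}},\qquad t=\sqrt{\frac{\ell-a}{(2+v)d}} .
\]
Then $u\le t\asymp h$, $\Delta^*=6du+2(2+v)dt$ and $3du^2+(2+v)dt^2=\ell$. Let
$\Delta=(1+\eta)\Delta^*$. Expanding \eqref{eq:J} with
$(1+s^2)\kappa^2=(1-s^2)d+\Delta$ gives
\[
J(u,t)=(t-u)d+t\Delta-3du^2-(2+v)dt^2+O(dh^3).
\]
For $z=6du+\eta\Delta^*/2$, it follows that eventually
\[
(t-u)(d+z)-J(u,t)\le-\ell-\eta t\Delta^*/2+o(\ell)\le-(1+c\eta)\ell .
\]
If $a=3\ell/(5+v)$, then $u=t$. So $\cI\ge(1+c\eta)\ell$, and
Theorem~\ref{thm:risk} applies. Otherwise $a=\log n$. Then
$z^2/(12d)\ge\log n+c\eta^2\ell$, and $n\prob(A>d+z)\to0$ by \eqref{eq:A}. Summing
\eqref{eq:Fi} gives $\sum_i\prob(F_i)\to0$. Since $\kappa^2\ge\Delta/2\gg\ell$,
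Lemma~\ref{lem:reduce} concludes.

\paragraph{Part (b), lower bound}
We prove the claim for $\Delta=(1-2\eta)\Delta^*$. If $s=0$, we use the noise
level $h$ for the outliers instead. This changes the excess \eqref{eq:Delta} by
$O(\ell)=o(dh)$ and $v$ by $O(h^2)$, which does not affect the argument. Passing
to a subsequence, assume that $a/\ell\to a_0\in[0,3/5]$. Put
\[
x=(1-\eta)\sqrt{4a_0/3},\qquad w=(1-\eta)\sqrt{4(1-a_0)/(2+v)},\qquad\mu=x+w ,
\]
so that $(3x+(2+v)w)\,dh=(1-\eta+o(1))\Delta^*$.

\emph{The prior.} Form $N$ independent groups, each with one inlier and
$K=\lfloor k/N\rfloor$ outliers, listed in a uniformly random order. The inlier
has mean $\sqrt{\mu h}\,g_0$ and noise level $1$. The outliers have means
$\omega g_j$ and noise level $s$, where
\[
\omega^2+s^2=\gamma^2,\qquad\gamma^2=1+(\mu+x+vw)h .
\]
The vectors $g_0,\dots,g_K$ are independent and standard Gaussian, except that
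$g_1,\dots,g_K$ are each conditioned to lie in $G=\{g:\|g\|^2\ge d(1-\eta h)\}$.
The Gaussian measure of $G$ tends to $1$. Translate the groups and the remaining
features far apart by fixed vectors.

By a union bound, with probability tending to $1$ we have $\|g_0\|^2\ge d(1-Ch)$
and $|g_0^\top g_j|\le Cdh$ in all groups and for all $j\ge1$. The excess of every
inlier-outlier pair within a group is then at least
\[
(\gamma^2-1+\mu h)d-\eta dh-o(dh)=(1-\eta)\Delta^*-\eta dh-o(dh).
\]
This exceeds $\Delta$, because $\Delta^*\ge\sqrt8\,dh$. So the prior mass of
$\Theta(\kappa,r)$ tends to $1$, and it suffices to show that the Bayes error tends
to $1$.

Let $P$ be the marginal law of the inlier pair $(X,Y)$ of a group, and $Q$ the
marginal law of an outlier. The outliers $Z_1,\dots,Z_K$ are i.i.d.\ and
independent of $(X,Y)$. The Bayes rule selects the point that maximizes
$\Lambda(X,\cdot)=\mathrm dP(\cdot\mid X)/\mathrm dQ$, with ties broken uniformly.
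Its probability of success in the group is at most $\esp[1/(1+M)]$, where
\[
M=\#\{j:\Lambda(X,Z_j)\ge\Lambda(X,Y)\}.
\]

\emph{An intermediate law.} The Gaussian laws below are centred and have $d$
i.i.d.\ coordinates, so we describe them by the covariance of one coordinate. The
law $P$ and a new law $\nu$ have covariances
\[
\begin{pmatrix}1+\mu h&\mu h\\ \mu h&1+\mu h\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1+\mu h&wh\\ wh&1+(\mu+x)h\end{pmatrix}.
\]
Their squared Frobenius distance is $3x^2h^2$, and $\nu=P$ if $a_0=0$.

To compare $\nu$ with $Q$, write $Z=\omega g+s\xi$. Let $\tilde Q$ be the law of
$(X,g,\xi)$ with covariance $\operatorname{diag}(1+\mu h,1,1)$. Then
$Q(S)\ge\tilde Q(Z\in S,\,g\in G)$ for every Borel set $S$. Let
$e=(\omega,s)^\top/\gamma$, and let $D$ be the matrix $ee^\top$ with its upper
left entry replaced by zero. We have
\[
e^\top De=\|D\|_F^2=1-(\omega/\gamma)^4=v+O(h).
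\]
Define a law $\tilde\nu$ of $(X,g,\xi)$ by
\[
\Var X=1+\mu h,\qquad\operatorname{Cov}\big((g,\xi),X\big)=\frac{wh}{\gamma}\,e,
\qquad\operatorname{Cov}\big((g,\xi)\big)=\Id_2-whD+\epsilon_0ee^\top .
\]
Choose $\epsilon_0$ so that $\Var Z=1+(\mu+x)h$. By the choice of $\gamma$,
$\epsilon_0=O(h^2)$. Under $\tilde\nu$, the pair $(X,Z)$ has law $\nu$. The
coordinates of $g$ have variance $1+O(h^2)$, so $\tilde\nu(g\in G)\to1$. The
squared Frobenius distance between the covariances of $\tilde\nu$ and $\tilde Q$ is
$(2+v)w^2h^2+O(h^3)$.

Put $a'=(1-\eta)a_0$ and $b'=(1-\eta)(1-a_0)$. By Lemma~\ref{lem:gauss}, the
events
\[
\Big\{\frac{\mathrm d\nu}{\mathrm dP}\le k^{a'}\Big\}\qquad\text{and}\qquad
\Big\{\frac{\mathrm d\tilde\nu}{\mathrm d\tilde Q}\le k^{b'},\ g\in G\Big\}
\]
have probability tending to $1$ under $\nu$ and $\tilde\nu$ respectively. The four
laws have the same $X$-marginal, so these densities are also the conditional
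densities given $X$.

Fix $\epsilon\in(0,1/4)$. Call $X$ \emph{good} if both events have conditional
probability at least $1-\epsilon/2$. Then $X$ is good with probability tending
to $1$. Let $\lambda(X)$ be a $(1-\epsilon)$-quantile of $\Lambda(X,\cdot)$ under
$\nu(\cdot\mid X)$. Changing measure on the two events, we obtain for good $X$
\begin{equation}\label{eq:quant}
\prob\big(\Lambda(X,Y)\le\lambda(X)\mid X\big)\ge(1-2\epsilon)k^{-a'},\qquad
\prob\big(\Lambda(X,Z_1)\ge\lambda(X)\mid X\big)\ge\tfrac\epsilon2\,k^{-b'} .
\end{equation}

\emph{Conclusion.} Suppose first that $a_0>0$. By \eqref{eq:quant}, the Bayes
error in one group is at least
$\frac12\prob(M\ge1)\ge c\epsilon k^{-a'}(1\wedge Kk^{-b'})$. Multiplied by $N$,
this tends to infinity, because $N\ge e^a$, $NK\ge k/2$ and $a'+b'<1$. The groups
are independent, so the total Bayes error tends to $1$.

Suppose now that $a_0=0$. Then $a'=0$ and $K=k^{1-o(1)}$, so $Kk^{-b'}\to\infty$.
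By \eqref{eq:quant}, $\esp[1/(1+M)]\le2\epsilon+o(1)$. Letting $\epsilon\to0$
completes the proof. \qed

\paragraph{Proof of Remark~\ref{rem:inter}}
Use the last construction with $k=n$, but put all the features in a single group,
with an independent copy of $g_0$ for each inlier. Take $x=(1-\eta)\sqrt{4/3}$ and
$w=(1-\eta)\sqrt{4/(2+v)}$, with $\eta$ small. Then
$\mu\ge(1-\eta)\,4/\sqrt3>2.3$. With probability tending to $1$, we have
$\kinin^2=(1+o(1))\mu dh$, and all inlier-outlier excesses are at least
$(1-2\eta)(\sqrt{12}+\sqrt{8+4v})\,dh$.

The posterior weight of $\pi$ is proportional to
$\prod_i\Lambda(X_i,Y_{\pi(i)})$, and \eqref{eq:quant} holds with $a'=b'=1-\eta$.
So, with probability tending to $1$, some $X_i$ is good and satisfies
$\Lambda(X_i,Y_{\pi^*(i)})\le\lambda(X_i)$. Take the first such $i$. The outliers
are independent of the inliers, so the number of outliers $j$ with
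$\Lambda(X_i,Y_j)\ge\lambda(X_i)$ tends to infinity in probability. Matching $X_i$
to any of them gives an injection whose posterior weight is at least that of
$\pi^*$. Hence the Bayes error tends to $1$. \qed

\end{document}
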